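\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Global Dynamics of Self-propelled Swarms with Quadratic Potential: Flocks, Mills and a Third Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
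\maketitle

\begin{abstract}
We classify the long-time behavior of the swarm
$\ddot r_k=\eps(1-|\dot r_k|^2)\dot r_k-\frac1n\sum_{j=1}^n(r_k-r_j)$, $r_k\in\R^d$, for any number of agents and any $d\ge2$, when the attraction is strong ($\eps$ is small). The classification covers all initial states in any given bounded set, apart from a subset of measure $O(e^{-c/\eps})$. If $d\geq3$, the solution converges to a flock, a mill or a helical state. In the plane it converges to a flock, converges to a mill, or is captured by a third attractor, which we describe explicitly and which is present for every $n\ge3$. For $n\geq4$ this attractor has exactly one agent circling against all the others. Two further results hold for every $\eps>0$. For all large $n$, an open set of planar solutions keeps one such agent forever, so generic swarms need not end as flocks or mills. If $d\geq 2n-1$, almost every solution converges exponentially to a helical state.
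\end{abstract}

\section{Introduction}

Simulations of mutually attracting self-propelled agents usually end in one of two patterns: the group travels as a whole (a flock) or circles a fixed center (a mill). This has been seen for harmonic attraction \cite{ES,EEM} and for Morse potentials \cite{DCBC,CDP}. Stability theory explains why such patterns persist once they have formed. It does not explain why they form, or whether anything else can.

We take up these two questions for the swarm
\begin{equation}\label{Main}
\ddot r_k=\eps(1-|\dot r_k|^2)\dot r_k-\frac1n\sum_{j=1}^n(r_k-r_j),\qquad r_k(t)\in\R^d,\quad n,d\ge2 .
\end{equation}
A change of units brings the model with propulsion $(\alpha-\beta|\dot r_k|^2)\dot r_k$ and spring constant $\gamma$ to this form, with $\eps=\alpha/\sqrt\gamma$. The system studied by Popovici \cite{P} has $\eps=1$ and $d=2$.

\begin{notation}
Let $R=\frac1n\sum r_k$, $V=\dot R$, $x_k=r_k-R$, $v_k=\dot r_k$ and $q_k=1-|v_k|^2$. The state of the swarm is the point $(x_k,v_k)_{k=1}^n$ of the Euclidean space $\cH=\{\sum x_k=0\}$, which carries Lebesgue measure. One solution converges to another if the difference of their states tends to zero. The letters $c,C$ denote positive constants that may change from line to line.
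\end{notation}

\subsection{Special Configurations}

Put $u(t)=(\cos t,\sin t)^T$. The solutions for $\eps=0$, which we call free motions, are
\begin{equation}\label{free}
v_k=V+Y_ku(t),\qquad x_k=-Y_k\dot u(t),\qquad Y_k\in\R^{d\times2},\quad \sum Y_k=0,
\end{equation}
with $V$ and $Y_k$ constant.

\begin{definition}
A unit-speed state is a solution with $|v_k(t)|=1$ for all $k$ and $t$. Equivalently, it is a free motion with $V^TY_k=0$ and $Y_k^TY_k=(1-|V|^2)I$ for all $k$. It is a translating state (flock) if $|V|=1$, a mill if $V=0$, and a helical state otherwise. The set of their states is denoted by $\cZ$.
\end{definition}

Helical states need $d\geq3$. In a planar mill the clockwise agents and the counterclockwise agents are each balanced about $R$. Either group may be empty, but neither can consist of one agent. This arithmetic obstruction is the source of the third attractor. Identify $\R^2$ with $\C$, and write a planar free motion with $V=0$ as $v_k=\alpha_ke^{it}+\beta_ke^{-it}$, where $\sum\alpha_k=\sum\beta_k=0$.

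\begin{definition}\label{defD}
Let $d=2$. For $n=m+1\geq4$, a dissenting state is a free motion with $V=0$ that satisfies, up to relabeling and reflection,
\[
\alpha_1=0,\quad |\beta_1|^2=\frac{m^3-m^2}{m^3-3},\qquad
\beta_k=-\frac{\beta_1}{m},\quad |\alpha_k|^2=1-2|\beta_k|^2\quad(k\ge2).
\]
For $n=3$ it is a free motion with $V=0$ and, for some angles $\psi,\psi_1,\psi_2$,
\[
\alpha_k=\tfrac2{\sqrt5}e^{i\psi_1}\cos(\psi+\tfrac{2\pi k}3),\qquad
\beta_k=\tfrac2{\sqrt5}e^{i\psi_2}\sin(\psi+\tfrac{2\pi k}3).
\]
The set of their states is denoted by $\cD$. If $d\geq3$ or $n=2$, we put $\cD=\emptyset$.
\end{definition}

Thus for $n\ge4$ one agent circles clockwise while the others run counterclockwise on ellipses. For $n=3$ the role of the dissenter passes from agent to agent as $\psi$ varies. The sets $\cD$ and $\cZ$ are compact and disjoint. Our main result says that for strong attraction they account for the whole observable dynamics.

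\begin{theorem}\label{ThGlobal}
Fix $n,d\geq2$ and a bounded set $\mathcal B\subset\cH$. There are $\eps_0,c,C>0$ and a function $\delta(\eps)$, tending to zero with $\eps$, with the following property. For $0<\eps<\eps_0$ and all initial states in $\mathcal B$ outside a set of measure at most $Ce^{-c/\eps}$:
\begin{itemize}
\item[(i)] If $d\geq3$ or $n=2$, the solution converges to a unit-speed state.
\item[(ii)] If $d=2$ and $n\geq3$, the solution converges to a translating state, or converges to a mill, or has its state within $\delta(\eps)$ of $\cD$ for all large $t$.
\end{itemize}
Convergence takes place at the rate $O(t^{-1/2})$. Each of the three behaviors in (ii) occurs on a nonempty open subset of $\cH$ that does not depend on $\eps$.
\end{theorem}

The third behavior is not an artifact of small $\eps$. The next theorem applies in particular to the system of \cite{P}. We write $x\wedge v=\im(\bar xv)$.

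\begin{theorem}\label{ThDissent}
Let $d=2$ and let $\eps>0$ be arbitrary. There are $n_0$ and $C$ such that for each $n\geq n_0$ a nonempty open set of initial states gives solutions with
\[
|V|<n^{-1/2},\qquad |x_k\wedge v_k-1|\le Cn^{-1/2}\ \ (k<n),\qquad |x_n\wedge v_n+1|\le Cn^{-1/2}
\]
for all $t\geq0$. For these solutions $V$ does not tend to zero. Hence they converge neither to a translating state nor to a mill.
\end{theorem}

In high dimension a global result holds with no restriction on $\eps$.

\begin{theorem}\label{ThHigh}
Let $d\geq2n-1$ and let $\eps>0$ be arbitrary. If the vectors $x_1,\dots,x_{n-1},v_1,\dots,v_n$ are linearly independent at $t=0$, then the solution converges exponentially to a helical state.
\end{theorem}

Theorem \ref{ThGlobal} is proved in four steps. Section \ref{SecFrame} rewrites (\ref{Main}) as a time-periodic gradient system. Section \ref{SecCrit} shows that all critical points of the averaged energy outside $\cZ\cup\cD$ are strict saddles. Section \ref{SecLocal} gives convergence near $\cZ$, and Section \ref{SecGlobal} bounds the measure of the solutions that linger at saddles. Section \ref{SecAll} proves Theorems \ref{ThDissent} and \ref{ThHigh}.

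The closest earlier results are local. Popovici \cite{P} proved that planar translating states are stable for $\eps=1$, with rate $t^{-1/2}$. Kolon, Medynets and Popovici \cite{KMP} proved, for every $\eps$, the stability of the planar mills in which all agents turn the same way. They also display a simulation of three agents whose center of mass keeps oscillating. For other potentials, linear stability of rings is studied in \cite{ABCB} and nonlinear stability of flocks in \cite{CHM}, while \cite{CKRT} steers a swarm to a flock or a mill with controls. On the global side, Medynets and Popovici \cite{MP} proved that the state is ultimately bounded. Helical solutions appear in \cite{MP,P}. We know of no earlier theorem that identifies the limit behavior of (\ref{Main}) for generic initial data far from these special solutions.

\subsection{Obstacles to a global analysis}

Averaging \cite{GH} describes (\ref{Main}) only for $t=O(1/\eps)$. A gradient flow avoids strict saddles almost surely, even non-isolated ones (see \cite{LSJR,PP} for gradient descent). That conclusion can fail under perturbation, because a solution may drift along a family of saddles whose unstable directions change. We use the \L ojasiewicz inequality \cite{L} to show that the drift is too slow to matter before time $\eps^{-2}$. A second difficulty is that the minimum $\cZ$ is degenerate, so an averaging error could in principle destabilize it. We exclude this with a Moreau envelope, a device that Davis and Drusvyatskiy \cite{DD} used for stochastic subgradient methods.

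These methods have limits. We do not show that the exceptional set in Theorem \ref{ThGlobal} has measure zero, its constants depend on $n$, and we do not describe the slow motion near $\cD$. For $\eps=1$ in the plane, Theorem \ref{ThDissent} refutes the flock-or-mill alternative, but a full list of attractors remains open.

\section{Removing the Fast Rotation}\label{SecFrame}

Identify $y=(V,Y_1,\dots,Y_n)$ with the initial state of the free motion (\ref{free}), so that $|y|^2=n|V|^2+\sum|Y_k|^2$. Free motions act on $\cH$ by isometries that preserve $\cZ$ and $\cD$. For $\eps>0$ we use (\ref{free}) to define $y(t)$. Then
\[
\dot V=\frac\eps n\sum_jq_jv_j,\qquad \dot Y_k=\eps\Big(q_kv_k-\frac1n\sum_jq_jv_j\Big)u(t)^T .
\]

\begin{notation}
For $y\in\cH$ and an angle $\theta$ we write $v_k=V+Y_ku(\theta)$ and $q_k=1-|v_k|^2$. For a second point $\xi\in\cH$, the corresponding velocities are denoted by $\xi_k(\theta)$. Put
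\[
\av f=\sum_k\frac1{2\pi}\int_0^{2\pi}f_k\,d\theta,\quad
\phi(y,\theta)=\frac14\sum_kq_k^2,\quad \Phi(y)=\frac14\av{q^2},\quad \rho(y)=\av{q^2}^{1/2}.
\]
\end{notation}

The equations above say that $\dot y\cdot\xi=\eps\sum q_kv_k\cdot\xi_k(t)$ for all $\xi$. In other words, (\ref{Main}) is equivalent to
\begin{equation}\label{grad}
\dot y=-\eps\nabla\phi(y,t).
\end{equation}
Solutions exist for all $t\geq 0$, since $\frac d{dt}|y|^2=2\eps\sum q_k|v_k|^2\le\eps n/2$. Also $\sum|\xi_k(\theta)|^2\leq|\xi|^2$, so for every fixed $z\in\cH$, with velocities $v^z_k$ and $q_k^z=1-|v_k^z|^2$,
\begin{equation}\label{Fejer}
\frac d{dt}|y-z|^2=\eps\sum_kq_k\big(q_k^z-q_k+|v_k-v_k^z|^2\big),\qquad \sum_k|v_k-v_k^z|^2\le|y-z|^2 .
\end{equation}

The averaged energy $\Phi$ is a proper polynomial with zero set $\cZ$, and
\begin{equation}\label{derivs}
d\Phi(\xi)=-\av{q\,v\cdot\xi},\qquad d^2\Phi(\xi,\xi)=\av{2(v\cdot\xi)^2-q|\xi|^2}.
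\end{equation}
Taking $\xi=y$ gives $\av q=\av{q^2}$ at critical points, so the critical set is compact. Being a polynomial, $\Phi$ has finitely many critical values. It is unchanged when all $Y_k$ are multiplied on the right by one orthogonal matrix.

Under $\theta\mapsto\theta+\pi$ the odd part of $q_k$ is $-2V\cdot Y_ku$. The even part is $u^T(sI-Y_k^TY_k)u$, where $s=1-|V|^2$. Denoting the mean over $\theta$ by a bar, we get
\begin{equation}\label{Qk}
Q_k:=\overline{q_kuu^T}=\mathcal L(sI-Y_k^TY_k),\qquad \overline{q_kv_ku^T}=Y_kQ_k-VV^TY_k .
\end{equation}
Here $\mathcal L(D)=\frac18\big(2D+(\tr D)I\big)$ is a positive definite operator on symmetric $2\times2$ matrices. The $Y_k$-component of $-\nabla\Phi$ is $Y_kQ_k-VV^TY_k$ minus its mean over $k$.

\section{The Critical Points of the Averaged Energy}\label{SecCrit}

Call a critical point of $\Phi$ \emph{semistable} if the Hessian there is positive semidefinite, and a \emph{strict saddle} otherwise.

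\begin{theorem}\label{Landscape}
The set of semistable critical points of $\Phi$ is $\cZ\cup\cD$. Moreover, $\Phi$ is constant on $\cD$ and strictly larger at all other points of a neighborhood of $\cD$.
\end{theorem}

In the next three subsections $y$ is a semistable critical point with $\Phi(y)>0$. We show that $y\in\cD$. The fourth subsection proves the second assertion.

\subsection{The Center of Mass is at Rest}

The function
\[
p(\sigma,\tau)=\tfrac14\big\langle(1-\sigma|V|^2-\tau|Yu|^2)^2+4\sigma\tau(V\cdot Yu)^2\big\rangle
\]
is a quadratic polynomial that equals $\Phi(\sqrt\sigma V,\sqrt\tau Y)$ for $\sigma,\tau\geq0$. At $(1,1)$ its gradient vanishes and its Hessian is semidefinite, so $(1,1)$ is a global minimum. If $V\neq0$, then $\Phi(y)\le p(|V|^{-2},0)=0$, which is false. Hence $V=0$.

By (\ref{Qk}), the matrix $\Lambda=Y_kQ_k$ is independent of $k$. If $n=2$, then $Y_2=-Y_1$ and $Q_2=Q_1$, so $\Lambda=0$. On variations that keep $V=0$, the Hessian is $\sum H_k(\Xi_k)$, subject to $\sum\Xi_k=0$, where
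\[
H_k(\Xi)=2\,\overline{(Y_ku\cdot\Xi u)^2}-\tr(\Xi Q_k\Xi^T).
\]
The first term vanishes when $Y_k^T\Xi$ is antisymmetric. Taking $\Xi_j=-\Xi_k=\Xi$ gives
\begin{equation}\label{pair}
H_j(\Xi)+H_k(\Xi)\ge0\qquad(j\ne k).
\end{equation}

\subsection{Dimension Three and Higher}

Let $d\geq3$. We write $(\ba|\bb)$ for the matrix with columns $\ba,\bb$. If $Y_k=(\ba|\bb)$ with $\ba\perp\bb$, then
\begin{equation}\label{diag}
8Q_k=\operatorname{diag}\big(4-3|\ba|^2-|\bb|^2,\ 4-|\ba|^2-3|\bb|^2\big).
\end{equation}
We reach a contradiction for each possible rank of $\Lambda$.

\emph{Rank two.} All $Y_k$ have the same range as $\Lambda$. As in the theory of low-rank semidefinite programs \cite{BM}, we vary in an unused direction. Let $\nu$ be a unit vector orthogonal to this range, and take $\Xi=\nu f^T$ with $f\in\R^2$. Then (\ref{pair}) gives $Q_j+Q_k\leq0$ for all $j\neq k$. But $\sum\tr Q_k=\av q=4\Phi>0$.

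\emph{Rank one.} Here $n\geq3$, and we may assume $\Lambda=(\ell e|0)$ with $\ell>0$ and $|e|=1$. The matrix $\Lambda^T\Lambda=Q_kY_k^TY_kQ_k$ commutes with $Y_k^TY_k$, so $Y_k^TY_k$ and $Q_k$ are diagonal. Therefore
\[
Y_k=(t_ke|\bb_k),\qquad \bb_k\perp e,\qquad t_kQ_k^{11}=\ell,\qquad Q_k^{22}\bb_k=0 .
\]
By (\ref{diag}), $Q_k^{11}=(1-t_k^2)/3$ if $\bb_k\ne0$, and $Q_k^{11}=(4-3t_k^2)/8$ if $\bb_k=0$. So a negative $t_k$ is less than $-1$. A positive $t_k$ is less than $2/\sqrt3$ and has $Q_k^{11}>0$, $Q_k^{22}\ge0$. Since $\sum t_k=0$ and $n\geq3$, at least two of them, $t_j$ and $t_k$, are positive.

As $d\geq3$, there is a nonzero pair $(\xi,z)\in e^\perp\times\R$ with $\xi\cdot\bb_i+zt_i=0$ for $i=j,k$. Necessarily $\xi\neq0$. For $\Xi=(\xi|ze)$ both matrices $Y_i^T\Xi$ are antisymmetric. Hence $H_i(\Xi)=-Q_i^{11}|\xi|^2-Q_i^{22}z^2<0$ for $i=j,k$, contradicting (\ref{pair}).

\emph{Rank zero.} By (\ref{diag}), the singular values of each $Y_k$ are $(0,0)$, $(2/\sqrt3,0)$ or $(1,1)$, and in all three cases $Q_k\ge0$. Since $\Phi>0$, some $Y_j$ is of one of the first two types. Fix $k\ne j$. If $\nu$ is a unit vector orthogonal to the range of $Y_k$, then $H_k((0|\nu))\leq0$. If $Y_j=0$, then $H_j$ is negative definite and (\ref{pair}) fails. Otherwise we may assume $Y_j=(\frac2{\sqrt3}e|0)$ with $|e|=1$, and then
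\[
H_j((\xi_1|\xi_2))=(e\cdot\xi_1)^2-\tfrac13\big(|\xi_2|^2-(e\cdot\xi_2)^2\big).
\]
So (\ref{pair}) fails unless $\pm e$ are the only choices of $\nu$. In that case $Y_k=(\ba|\bb)$ has orthonormal columns orthogonal to $e$. Then $\Xi=(\bb|-\ba)$ gives $H_k=0$ and $H_j=-\frac13$, and (\ref{pair}) fails again.

\subsection{The Plane}

Let $d=2$, $v_k=\alpha_ke^{i\theta}+\beta_ke^{-i\theta}$, $a_k=|\alpha_k|$ and $b_k=|\beta_k|$. Then
\[
4\Phi=\sum f(a_k,b_k),\qquad f(a,b)=1-2a^2-2b^2+a^4+b^4+4a^2b^2 .
\]
Put $p_k=1-a_k^2-2b_k^2$ and $p_k'=1-2a_k^2-b_k^2$. Criticality means that $\lambda=p_k\alpha_k$ and $\mu=p'_k\beta_k$ are independent of $k$. In the variations $\xi,\zeta\in\C$ of $\alpha_k,\beta_k$, and with the real dot product,
\[
H_k(\xi,\zeta)=-p_k|\xi|^2-p_k'|\zeta|^2+2(\alpha_k\cdot\xi)^2+2(\beta_k\cdot\zeta)^2+8(\alpha_k\cdot\xi)(\beta_k\cdot\zeta).
\]
The constraints are $\sum\xi_k=\sum\zeta_k=0$. We say that $\alpha$ is collinear if all $\alpha_k$ lie on one line through the origin. We use two facts, together with their analogues for $\beta$.

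\begin{itemize}
\item[(F1)] Suppose $\lambda\ne0$. Then $n\geq3$, $\alpha$ is collinear, and $\sum1/p_k=0$. Testing with $\xi_k\in i\lambda\R$ and $\zeta_k=0$ shows that exactly one $p_j$ is positive. We call $j$ the $\alpha$-leader. It satisfies $\sum_{k\ne j}a_k=a_j<1$.
\item[(F2)] Suppose $\lambda=0$. Then $(i\alpha_k,0)$ lies in the kernel of $H_k$. If $\alpha$ is not collinear, the $i\alpha_k$ span $\C$, so the constraint $\sum\xi_k=0$ may be ignored when testing.
\end{itemize}

\emph{Case 1: $\lambda=\mu=0$.} Each $(a_k,b_k)$ is one of $(1,0)$, $(0,1)$, $(0,0)$, $(1/\sqrt3,1/\sqrt3)$. An agent of type $(0,0)$ has a negative definite $H_j$, while every $H_k$ is nonpositive on some nonzero vector. By (\ref{pair}) there is no such agent. Since $\Phi>0$, the set $K$ of agents of the last type is nonempty.

Test with $(\alpha_k,-\beta_k)$ for $k\in K$, which gives $H_k=-4/9$, and with zero for $k\notin K$. If $\alpha$ is collinear, the irrationality of $\sqrt3$ forces $\sum_K\alpha_k=0$. If it is not, (F2) applies. The same holds for $\beta$. So the test is admissible, and this case does not occur.

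\emph{Case 2: $\lambda\neq0$ and $\mu\neq0$.} Let $i$ be the $\alpha$-leader and $j$ the $\beta$-leader. Any other agent has $p_k<0$ and $p_k'<0$, which implies $a_k+b_k>1$. Since $2>a_i+b_j\ge\sum_{k\ne i,j}(a_k+b_k)$, there is at most one other agent. Thus $n=3$, and $\alpha,\beta$ are nonzero and collinear.

\emph{Case 3: $\lambda=0\neq\mu$.} The remaining case is the mirror image of this one. Let agent $1$ be the $\beta$-leader, and call the others followers. A follower has $b_k<1$ and $p'_k<0$, so $a_k\neq0$. Any agent with $a_k\ne0$ has $p_k=0$, that is,
\begin{equation}\label{ellipse}
a_k^2=1-2b_k^2,\qquad p_k'=3b_k^2-1 .
\end{equation}
So for a follower $b_k$ is one of the two positive roots $b_-\le\frac13\le b_+<\frac1{\sqrt3}$ of $b-3b^3=|\mu|$. These satisfy $b_-^2+b_-b_++b_+^2=\frac13$. If $a_1\ne0$, then $-b_1$ is the third root, so $b_1=b_-+b_+>1/\sqrt3$. We claim:
\begin{equation}\label{claim}
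\text{if $n\geq4$ or $\alpha$ is not collinear, then $a_1=0$ and $b_2=\dots=b_n$.}
\end{equation}

Suppose first that $\alpha$ is not collinear. Take two agents $j,k$ satisfying (\ref{ellipse}). Test with $\zeta_j=-\zeta_k=\mu/|\mu|$, and with $\xi_i$ parallel to $\alpha_i$ and $\alpha_i\cdot\xi_i=-2\beta_i\cdot\zeta_i$ for $i=j,k$. Then $H_i=1-9b_i^2$, so $b_j^2+b_k^2\le\frac29$ by (F2). This excludes $a_1\neq0$. It also excludes followers with different values, because $b_-^2+b_+^2>\frac29$ when $b_-\ne b_+$.

Now let $\alpha$ be collinear and $n\geq4$, so that a signed sum of the $a_k$ vanishes. If the followers have equal $b_k$, then $a_1$ is an integer multiple of $a_2$. By (\ref{ellipse}) $a_1<a_2$, so $a_1=0$. If instead both values $b_-<b_+$ occur, then $b_1>b_-+b_+$, so again $a_1=0$. Let $a_+<a_-$ be the corresponding values in (\ref{ellipse}). A single follower with $b_+$ would make $a_+$ an integer multiple of $a_-$, which is impossible. Since $b_1<1$, while $3b_+>1$ and $2(b_-+b_+)>1$, the only pattern left is $(b_-,b_+,b_+)$. It requires $a_-=2a_+$, whereas $a_-<1$ and $a_+^2>\frac13$. This proves (\ref{claim}).

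For $n=m+1\geq4$ we get $\beta_k=-\beta_1/m$ and $b_1-b_1^3=|\mu|=b_1/m-3b_1^3/m^3$. Together with (\ref{ellipse}) this says that $y\in\cD$. For $n=3$ the equality $a_1=0$ would make $\alpha$ collinear, so (\ref{claim}) shows that $\alpha$ is collinear. Thus, as in Case 2, $\alpha$ and $\beta$ are nonzero and collinear.

\emph{Three agents.} Let $\omega=e^{2\pi i/3}$ and write $\alpha_k=\alpha_+\omega^k+\alpha_-\omega^{-k}$. Then $a_k^2=\sigma+\re(w\omega^{2k})$, with $\sigma=|\alpha_+|^2+|\alpha_-|^2$ and $w=2\alpha_+\bar\alpha_-$. We have $|w|\le\sigma$, with equality exactly when $\alpha$ is collinear. Define $\tau,w'$ from $\beta$ in the same way. For all $\alpha,\beta$,
\begin{equation}\label{three}
\tfrac43\Phi=1-2\sigma-2\tau+\sigma^2+\tau^2+4\sigma\tau+\tfrac12|w|^2+\tfrac12|w'|^2+2\re(w\bar w').
\end{equation}
Restrict to nonzero collinear $\alpha,\beta$. Semistability in the relative angle of $w$ and $w'$ forces $\re(w\bar w')=-\sigma\tau$. Then (\ref{three}) becomes
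\begin{equation}\label{threemin}
1-2\sigma-2\tau+\tfrac32(\sigma^2+\tau^2)+2\sigma\tau .
\end{equation}
This is strictly convex, with critical point $\sigma=\tau=\frac25$. The conditions $\sigma=\tau=|w|=\frac25$, $w'=-w$ describe $\cD$.

\subsection{The Dissenting States are Local Minima}

For general $V\in\C$ one has
\[
4\Phi=\sum f(a_k,b_k)+n|V|^4+2|V|^2\sum(2a_k^2+2b_k^2-1)+4\re\Big(\bar V^2\sum\alpha_k\beta_k\Big).
\]
On $\cD$ we have $\sum\alpha_k\beta_k=0$ and $a_k^2+b_k^2>\frac12$. So near $\cD$ the terms containing $V$ add up to at least $c|V|^2$, and it remains to treat $\sum f$.

Let $n=3$. The last three terms of (\ref{three}) are at least $\frac12|w|^2+\frac12|w'|^2-2|w||w'|$. Near $|w|=|w'|=\frac25$ this is strictly decreasing in both $|w|$ and $|w'|$. Hence near $\cD$ the expression (\ref{three}) is at least (\ref{threemin}), and its minimum is attained only on $\cD$.

Let $n=m+1\ge4$, and put $g(b)=2b^2-3b^4$. We use the first of the identities
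\[
f(a,b)=(1-b^2)^2+a^2(a^2+4b^2-2)=g(b)+(a^2+2b^2-1)^2
\]
for the dissenter, which has $b_1^2>\frac12$, and the second for the other agents, which have $b_k<\frac13$. The function $g(|\beta|)$ is strictly convex on the disc $|\beta|<\frac13$. So near a point of $\cD$ with dissenter $1$,
\[
\sum f\geq(1-b_1^2)^2+m\,g(b_1/m)=1-2\big(1-\tfrac1m\big)b_1^2+\big(1-\tfrac3{m^3}\big)b_1^4 .
\]
The right side is smallest exactly at the value of $b_1$ in Definition \ref{defD}, and equality throughout holds only on $\cD$. This completes the proof of Theorem \ref{Landscape}.

\section{The Dynamics Near the Unit-Speed States}\label{SecLocal}

To pass from the averaged flow to (\ref{grad}) near $\cZ$, we need a gradient inequality with a specific exponent. Its proof is in the Appendix.

\begin{proposition}\label{GradIneq}
There are $\rho_0,c>0$ such that $|\nabla\Phi|\geq c\rho^{3/2}$ wherever $\rho\le\rho_0$. Equivalently, $|\nabla\rho|\geq2c\rho^{1/2}$ wherever $0<\rho\leq\rho_0$.
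\end{proposition}

\begin{proposition}\label{Local}
Let $\eps$ be small. If $\rho(y(t_0))\le\rho_0$, then $y(t)$ converges at the rate $O(t^{-1/2})$ to a point $y_\infty\in\cZ$. Moreover, $|y_\infty-y(t_0)|\leq C\rho(y(t_0))^{1/2}$ with $C$ independent of $\eps$.
\end{proposition}

\begin{proof}
Define
\[
W(y)=\min_{z\in\cH}\big(\rho(z)+4|y-z|^2\big)\le\rho(y).
\]
The set $\{W\le\rho_0\}$ is bounded, and the constants below refer to it. Put $y_j=y(t_0+2\pi j)$, $\rho_j=\rho(y_j)$ and $W_j=W(y_j)$, and assume inductively that $W_j\le\rho_0$.

Each $q_k$ is a trigonometric polynomial of degree two in $\theta$, so $|\nabla\phi(y_j,t)|\leq C\rho_j$. By Gronwall's inequality, $|y(t)-y_j|\le C\eps\rho_j$ during the following period. On that period, therefore, $q_k$ differs by $O(\eps\rho_j)$ from its value with $y$ frozen at $y_j$. Integrating (\ref{Fejer}) and using the Cauchy--Schwarz inequality, we get for every $z$
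\begin{equation}\label{step}
|y_{j+1}-z|^2-|y_j-z|^2\le2\pi\eps\rho_j\big[(1+C\eps)\rho(z)+3|y_j-z|^2-(1-C\eps)\rho_j\big].
\end{equation}

Let $z_j$ attain the minimum in $W(y_j)$, and let $\delta_j=|y_j-z_j|^2$. Either $\rho(z_j)=0$, or $|\nabla\rho(z_j)|=8\sqrt{\delta_j}$. In both cases Proposition \ref{GradIneq} gives $\rho(z_j)\le C\delta_j$, so $\delta_j\ge cW_j$. Hence
\[
\rho(z_j)+3\delta_j=W_j-\delta_j\le(1-c)\rho_j .
\]
For small $\eps$ and $z=z_j$, the bracket in (\ref{step}) is thus at most $-c\rho_j$. Using $z_j$ as a competitor in $W(y_{j+1})$, we obtain
\begin{equation}\label{Wdrop}
W_{j+1}\le W_j-c\eps\rho_j^2\le W_j-c\eps W_j^2 .
\end{equation}
This closes the induction and gives $W_j\leq C/(\eps j)$.

If some $W_i=0$, then $y_i\in\cZ$ and $y$ is constant. Otherwise fix $i$, and let $i'$ be the first index with $W_{i'}\le W_i/2$. For $i\le j<i'$ we have $\rho_j>W_i/2$, so (\ref{Wdrop}) gives $\sum_{j=i}^{i'-1}\eps\rho_j\le C$. By (\ref{step}), the numbers $e_j=|y_j-z_i|^2$ satisfy $e_{j+1}\le e_j+C\eps\rho_j(W_i+e_j)$, and $e_i\leq W_i$. Therefore $e_j\le CW_i$ for $i\leq j\le i'$.

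Summing over successive halvings of $W$, we find that $y_j$ converges and $|y_i-y_\infty|\le C\sqrt{W_i}$. Since $W(y_\infty)=0$, the limit lies in $\cZ$. Between the sampling times, $|y(t)-y_j|\le C\eps\rho_j\leq C|y_j-y_\infty|$.
\end{proof}

\section{Proving the Global Classification}\label{SecGlobal}

We now prove Theorem \ref{ThGlobal}. Choose $M$ larger than $\sup_{\mathcal B}\Phi$ and all critical values, and let $\mathcal K=\{\Phi\le M\}$. Make the usual averaging substitution
\[
z=y+\eps\int_0^t\big(\nabla\phi(y,\theta)-\nabla\Phi(y)\big)d\theta,\qquad \tau=\eps t .
\]
The integral is periodic in $t$, so $z=y+O(\eps)$, and $z(0)=y(0)$. For small $\eps$, on a ball containing $\mathcal K$,
\begin{equation}\label{avg}
z'=-\nabla\Phi(z)+\eps F(z,\tau,\eps),
\end{equation}
where the prime is $d/d\tau$, and $F$ and $D_zF$ are bounded uniformly in $\tau$ and $\eps$. Consequently
\begin{equation}\label{descent}
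\Phi(z)'\le-\tfrac12|\nabla\Phi(z)|^2+C\eps^2 .
\end{equation}
In particular $\mathcal K$ is forward invariant for small $\eps$.

\begin{lemma}\label{Length}
There is an $\ell$, independent of $\eps$, such that all solutions of (\ref{avg}) in $\mathcal K$ satisfy $\int_0^{1/\eps}\big(|\nabla\Phi(z)|+|z'|\big)d\tau\le\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the finite set of critical values. The \L ojasiewicz inequality \cite{L} states that near a critical point $p$ of a real analytic function, $|\nabla\Phi|\geq c|\Phi-\Phi(p)|^\vartheta$ for some $\vartheta\in(0,1)$. By compactness, $|\nabla\Phi|\ge c\dist(\Phi,\mathcal V)^\vartheta$ on $\mathcal K$, with a single $\vartheta<1$. The function
\[
\Psi(h)=\int_0^h\frac{dh'}{\eps+\dist(h',\mathcal V)^\vartheta}
\]
is bounded on $[0,M]$ uniformly in $\eps$. By (\ref{descent}),
\[
\Psi(\Phi(z))'\le-c\,\frac{|\nabla\Phi|^2}{\eps+|\nabla\Phi|}+C\eps\le-c|\nabla\Phi|+C\eps .
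\]
Integrate, and use $|z'|\le|\nabla\Phi|+C\eps$.
\end{proof}

\begin{lemma}\label{Saddle}
Each strict saddle $p$ is the center of an open ball $B_p$ with the following property. There are $\mu,C>0$ such that, for small $\eps$ and $0\le\tau_1<\tau_2$, the initial points in $\mathcal K$ whose solutions lie in $B_p$ throughout $[\tau_1,\tau_2]$ form a set of measure at most $C\exp\big(C\tau_1-\frac\mu2(\tau_2-\tau_1)\big)$.
\end{lemma}

\begin{proof}
Let $H$ be the Hessian at $p$. Write $\xi=\xi^u+\xi^0$, where $\xi^u$ is the component in the negative spectral subspace of $H$. Choose $\mu>0$ with $H\le-\mu$ on that subspace. If $B_p$ and $\eps$ are small, the difference of two solutions in $B_p$ obeys $\xi'=(-H+E(\tau))\xi$ with $\|E\|\le\mu/2$. Hence
\[
\big(|\xi^u|^2-|\xi^0|^2\big)'\geq2\mu|\xi^u|^2-\mu|\xi|^2=\mu\big(|\xi^u|^2-|\xi^0|^2\big).
\]
If both solutions stay in $B_p$ on $[\tau_1,\tau_2]$ and $\xi^0(\tau_1)=0$, then $|\xi^u(\tau_1)|\le Ce^{-\mu(\tau_2-\tau_1)/2}$. By Fubini's theorem, the positions at time $\tau_1$ of all such solutions have measure at most $Ce^{-\mu(\tau_2-\tau_1)/2}$. The divergence of (\ref{avg}) is bounded on $\mathcal K$, so going back to time zero costs at most a factor $e^{C\tau_1}$.
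\end{proof}

\begin{proof}[Proof of Theorem \ref{ThGlobal}]
We first build a capturing set. Let $\mathcal U_1=\{\rho<\rho_0/2\}$. If $z$ enters $\mathcal U_1$ and $\eps$ is small, Proposition \ref{Local} applies, and the solution converges to a unit-speed state.

If $\cD\ne\emptyset$, Theorem \ref{Landscape} provides a compact neighborhood $\mathcal N$ of $\cD$ on which $\Phi>\Phi(\cD)$ off $\cD$. As there are finitely many critical values, we may assume that $\mathcal N\setminus\cD$ contains no critical point. Let $\mathcal U_2=\{z\in\mathcal N:\Phi(z)<\min_{\partial\mathcal N}\Phi\}$. For any $h>0$ and all small enough $\eps$, (\ref{descent}) shows that $\Phi$ decreases at a uniform rate on $\mathcal N\cap\{\Phi\geq\Phi(\cD)+h\}$. So $\mathcal U_2$ is forward invariant for small $\eps$, and its solutions eventually have $\dist(y,\cD)\le\delta(\eps)$, where $\delta(\eps)\to0$. If $\cD=\emptyset$, put $\mathcal U_2=\emptyset$.

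By Theorem \ref{Landscape}, the critical points outside $\mathcal U=\mathcal U_1\cup\mathcal U_2$ form a compact set of strict saddles. Cover it by finitely many balls $B_p$. There is a $\delta_0>0$ such that every ball of radius $2\delta_0$ centered at a critical point lies in $\mathcal U$ or in one of these $B_p$. Fix an integer $N>\ell/\delta_0$ and a number $\kappa>1$, and set
\[
\tau_i=\kappa^{-i}/\eps,\qquad i=0,\dots,N .
\]
We take $\kappa$ so large that, for each of our balls, the bound of Lemma \ref{Saddle} on the window $[\tau_{i+1},\tau_i]$ is at most $Ce^{-\tau_{i+1}}$. Let $\mathcal E$ be the set of initial points in $\mathcal K$ whose solutions spend one of these $N$ windows inside one of these balls. Its measure is at most $C\exp(-\kappa^{-N}/\eps)$.

Take an initial point in $\mathcal K\setminus\mathcal E$. By Lemma \ref{Length}, on one of the windows the path of $z$ has length less than $\delta_0$. That window lasts at least $c/\eps$, so the same lemma gives a time in it at which $|\nabla\Phi(z)|\le C\eps$. For small $\eps$, at that time $z$ is within $\delta_0$ of a critical point. Hence $z$ spends the whole window in $\mathcal U$ or in one $B_p$. The latter is excluded, so $z$ enters $\mathcal U$. This proves (i), (ii) and the rate.

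Finally, in the plane the translating states and the mills are disjoint nonempty compact sets with union $\cZ$. By Proposition \ref{Local}, each has a neighborhood, independent of $\eps$, whose solutions converge to a state of the same kind. The third behavior occurs on $\mathcal U_2$.
\end{proof}

\section{Results for Every Coupling Strength}\label{SecAll}

In this section $\eps>0$ is fixed and need not be small.

\subsection{A Dissenter That is Never Converted}

We prove Theorem \ref{ThDissent}. Put $\eta=n^{-1/2}$ and $a=2\eps$. All constants depend only on $\eps$, and $n$ is large. The notation introduced here is local to this subsection.

\medskip\noindent\emph{Step 1: the individual agents.} For $k<n$ write
\[
v_k=(1+s_k)e^{i(t+\varphi_k)},\qquad x_k=\big(\xi_k-i(1+l_k)\big)e^{i(t+\varphi_k)},
\]
with real $s_k,\xi_k,l_k,\varphi_k$. Put $W=Ve^{-it}$ and $U_k=We^{-i\varphi_k}$. The equations of motion are $\dot x_k=v_k-V$ and $\dot v_k=\eps q_kv_k-x_k$. Up to terms quadratic in $(s_k,\xi_k,l_k)$, they become
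\begin{equation}\label{single}
\dot s_k=-as_k-\xi_k,\quad \dot\xi_k=2s_k-2l_k-\re U_k,\quad \dot l_k=\xi_k+\im U_k,\quad \dot\varphi_k=l_k-s_k .
\end{equation}
For agent $n$ we use the same coordinates for $\bar x_n,\bar v_n$, with $\bar V$ in place of $V$. The homogeneous part of the first three equations has characteristic polynomial $P(\lambda)=\lambda^3+a\lambda^2+4\lambda+2a$. By the Routh--Hurwitz test its roots have negative real part.

Consider the open set of initial states on which $|V|$ and all $|s_k|,|\xi_k|,|l_k|$ are less than $2\eta^2$. It contains the state given by $v_k=e^{2\pi ik/(n-1)}$, $r_k=-iv_k$ for $k<n$ and $v_n=1$, $r_n=i$. As long as $|V|\le\eta$, the stability of $P$ keeps $s_k,\xi_k,l_k,\dot\varphi_k$ of size $O(\eta)$. So the three bounds of the theorem follow once we show that $|V|$ never reaches $\eta$. Suppose it first does so at time $T$. We work on $[0,T]$.

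\medskip\noindent\emph{Step 2: the mean field.} Let $\E$ denote the mean over $k<n$, and put
\[
\zeta=(S,X,L)=\E\big((s,\xi,l)e^{i\varphi}\big)\in\C^3,\qquad \Pi w=\E\big(e^{i\varphi}\re(we^{-i\varphi})\big).
\]
The real-linear map $\Pi$ on $\C$ is symmetric, with eigenvalues $1-D$ and $D\in[0,\frac12]$. Both $\Pi$ and $D$ are Lipschitz in $t$ with constant $O(\eta)$. If $J$ is multiplication by $i$, then $\Pi J+J\Pi=J$ and $-J\Pi J=I-\Pi$.

Agent $n$ contributes $O(\eta^2)$ to the identities $\frac1n\sum x_k=0$ and $\frac1n\sum v_k=V$. Therefore
\begin{equation}\label{closure}
W=\E e^{i\varphi}+S+O(\eta^2)=\widetilde W+O(\eta^2),\qquad \widetilde W:=S-L-JX .
\end{equation}
Averaging (\ref{single}) against $e^{i\varphi_k}$ gives $\dot\zeta=M(\Pi)\zeta+O(\eta^2)$, where $M(\Pi)$ is the real $6\times6$ matrix of the system
\[
\dot S=-aS-X,\qquad \dot X=2S-2L-\Pi\widetilde W,\qquad \dot L=X-\Pi J\widetilde W .
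\]
To find its spectrum, complexify, replace $d/dt$ by $\lambda$, and solve for $S,X,L$ in terms of $\widetilde W$. This gives
\[
\widetilde W-(S-L-JX)=\frac{\lambda(\lambda+a)}{P(\lambda)}\big(g_\Pi-J\big)\widetilde W,\qquad g_p=\lambda+\frac p\lambda+\frac{2-p}{\lambda+a}.
\]
Hence the characteristic polynomial of $M(\Pi)$ is
\[
\lambda^2(\lambda+a)^2\big(1+g_Dg_{1-D}\big)=a^2D(1-D)+2a\lambda+O(\lambda^2).
\]
If $\re\lambda\geq0$ and $\lambda\neq0$, then $g_D$ and $g_{1-D}$ have positive real part, so their product is not $-1$. Thus there are $D_0,c>0$ with the following properties. For $D\ge D_0$ all eigenvalues have real part at most $-c$. For $D\le D_0$ five of them do, and the sixth is simple and equals $-aD/2+O(D^2)$.

Freeze $\Pi$ at a time $t_1\le T$. For $t\leq t_1$ we have
\[
\dot\zeta=M(\Pi(t_1))\zeta+O\big(\eta^2(1+t_1-t)\big),\qquad \zeta(0)=O(\eta^2).
\]
By variation of constants, the strongly stable component of $\zeta(t_1)$ is $O(\eta^2)$. The slow component, if present, is $O(\eta^2/D^2)$, and it is also $O(\eta)$. So at all times in $[0,T]$,
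\begin{equation}\label{slow}
D^2|\zeta|=O(\eta^2),\qquad \dot\zeta=O(\delta),\qquad\text{where }\delta:=\eta(\eta+D).
\end{equation}

\medskip\noindent\emph{Step 3: the agents follow the mean field.} By (\ref{slow}), $\widetilde We^{-i\varphi_k}$ has derivative $O(\delta)$. Also $\delta(t)\le\delta(t_1)+C\eta^2|t_1-t|$. Subtract from $(s_k,\xi_k,l_k)$ the steady response of (\ref{single}) to the input $\widetilde We^{-i\varphi_k}$. The difference starts at size $O(\eta^2)$ and solves a stable linear system with forcing $O(\delta)$. Hence, up to errors $O(\delta)$,
\begin{equation}\label{steady}
s_k=\tfrac1a\im U_k,\qquad \xi_k=-\im U_k,\qquad \dot\varphi_k=l_k-s_k=-\tfrac12\re U_k .
\end{equation}
Substituting in (\ref{closure}) gives $W=\frac12\Pi W+(I-\Pi)W+O(\delta)$, that is, $\Pi W=O(\delta)$.

Let $T_0$ be the last time before $T$ at which $|V|=\eta/2$. On $[T_0,T]$ we have $|\zeta|\geq c\eta$, so $D=O(\sqrt\eta)$ by (\ref{slow}), and $\delta=O(\eta^{3/2})$. The top eigenvector $e^{i\psi}$ of $\Pi$ can then be chosen $C^1$ in $t$. Since $\Pi W=O(\delta)$, we can fix its sign so that $W=-i|V|e^{i\psi}+O(\delta)$.

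Put $\gamma_k=\varphi_k-\psi$, so that $\E\sin^2\gamma=D$ and $\E\sin2\gamma=0$. From (\ref{steady}) and the first equality in (\ref{closure}),
\begin{equation}\label{imbalance}
\dot\varphi_k=\tfrac12|V|\sin\gamma_k+O(\delta),\qquad \E\cos\gamma=\frac{|V|}a+O(\delta),\qquad \E\sin\gamma=O(\eta).
\end{equation}
Differentiating $\E\sin2\gamma=0$, we find
\[
(1-2D)\dot\psi=\E(\dot\varphi\cos2\gamma)=\tfrac12|V|\,\E(\sin\gamma-2\sin^3\gamma)+O(\delta)=O(\delta).
\]
Therefore $\dot\gamma_k=\frac12|V|\sin\gamma_k+O(\delta)$.

\medskip\noindent\emph{Step 4: a monotone quantity.} The phases thus gather near $0$ and $\pi$, the speed $|V|$ measures the excess of the first group, and that group repels. To turn this into an inequality, let $\chi(\gamma)$ be $\cos\gamma$ truncated at the levels $\pm(1-\eta^{3/2})^{1/2}$. Then $|\chi-\cos|\le\eta^{3/2}$.

Let $\sigma_k=\sin\gamma_k$ if $|\sin\gamma_k|>\eta^{3/4}$, and $\sigma_k=0$ otherwise. Put $D'=\E\sigma^2$. We have
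\[
D'\le D\le D'+\eta^{3/2},\qquad \E|\sigma|\le\min\big(\eta^{-3/4}D',\sqrt{D'}\big).
\]
So almost everywhere on $[T_0,T]$,
\[
\frac d{dt}\E\chi(\gamma)=-\E(\sigma\dot\gamma)\le-\frac\eta4D'+C\eta(\eta+D')\E|\sigma|\le\eta D'\Big(-\frac14+C\eta^{1/4}\Big)\le0 .
\]
By (\ref{imbalance}), $\eta=|V(T)|\le|V(T_0)|+O(\eta^{3/2})=\eta/2+O(\eta^{3/2})$. This is false for large $n$. Hence $|V|<\eta$ for all $t\geq0$.

Finally, suppose that $V\to0$. Then all $s_k,\xi_k,l_k$ tend to zero by the stability of $P$. So $v_k-ix_k\to0$ for $k<n$, while $|v_n-ix_n|\to2$. This contradicts $\sum_k(v_k-ix_k)=nV\to0$. Theorem \ref{ThDissent} is proved.

\subsection{An Exact Lyapunov Function in High Dimension}

We prove Theorem \ref{ThHigh}. Each of the $d$ spatial coordinates of the state solves the same linear equation
\[
\dot x_k=v_k-\frac1n\sum_jv_j,\qquad \dot v_k=\eps q_k(t)v_k-x_k
\]
in the $(2n-1)$-dimensional space $\{(x,v)\in\R^n\times\R^n:\sum x_k=0\}$. Its coefficient matrix has trace $\eps\sum q_k$. Choose an orthonormal basis of this space, regard the state as a $(2n-1)\times d$ matrix $G$, and put $\Gamma=GG^T$. The hypothesis says that $\Gamma(0)$ is positive definite. Liouville's formula gives $\frac d{dt}\log\det\Gamma=2\eps\sum q_k$, while $\frac d{dt}\tr\Gamma=2\eps\sum q_k(1-q_k)$. Hence
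\begin{equation}\label{logdet}
\frac d{dt}\big(\tr\Gamma-\log\det\Gamma\big)=-2\eps\sum_kq_k^2 .
\end{equation}
For one planar agent attracted to a fixed center, the analogous function appears in \cite{KMP}.

By (\ref{logdet}), $\Gamma$ stays in a compact set of positive definite matrices, and the integrals $I_j=\int_{2\pi j}^{2\pi(j+1)}\sum q_k^2\,dt$ tend to zero. Let $y_j=y(2\pi j)=G(2\pi j)$ and $\Gamma_j=y_jy_j^T$. On the following period (\ref{grad}) gives $|y(t)-y_j|\le C\sqrt{I_j}$, and so $\rho(y_j)\le C\sqrt{I_j}$.

The functions $q_k(y,\cdot)$ depend on $y$ only through $yy^T$, and this dependence is affine. They all vanish on a nonempty affine space of symmetric matrices, which therefore contains a $\Gamma_*$ with $|\Gamma_*-\Gamma_j|\le C\rho(y_j)$. For large $j$ the matrix $\Gamma_*$ is positive definite, and $\Gamma_*^{1/2}\Gamma_j^{-1/2}y_j\in\cZ$. Thus $d_j:=\dist(y_j,\cZ)\le C\sqrt{I_j}$.

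Apply (\ref{Fejer}) with $z$ a point of $\cZ$ nearest to $y_j$. As $z$ is an equilibrium of (\ref{grad}), both $|y-z|$ and $|q_k|$ are $O(d_j)$ during the period. So for large $j$,
\[
d_{j+1}^2\le d_j^2-\eps I_j+Cd_j^3\le(1-c)d_j^2 .
\]
Since $|y(t)-y_j|\le Cd_j$ on that period, $y(t)$ converges exponentially to a point of $\cZ$. This point has rank $2n-1$. A mill has $\sum v_k=0$ and a translating state has all $x_k=0$, so neither has full rank. The limit is therefore helical, and Theorem \ref{ThHigh} is proved.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{GradIneq}]
Suppose there is a sequence of points with $0<\rho\to0$ and $\gamma:=|\nabla\Phi|=o(\rho^{3/2})$. We suppress its index and pass to subsequences freely. Write $V=|V|e$ with $|e|=1$, and put $z_k=e\cdot Y_ku$ and $\zeta=\av{z^2}^{1/2}$. The odd part of $q_k$ is $-2|V|z_k$.

\medskip\noindent\emph{Step 1: removing $V$.} Use (\ref{derivs}) in the three directions $\xi_k=v_k$, $\xi_k=e$ and $\xi_k=z_ke$:
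\[
\av q-\rho^2=O(\gamma),\qquad |V|\big(\av q-2\zeta^2\big)=O(\gamma),\qquad \av{qz^2}-2|V|^2\zeta^2=O(\gamma\zeta).
\]
The first two relations give $|V|\zeta^2=o(\rho^{3/2})$.

If $|V|\le\zeta$, then $|V|=o(\sqrt\rho)$, $|V|\zeta=o(\rho)$ and $VV^TY_k=O(|V|^2\zeta)=o(\rho^{3/2})$. In this case put $Z_k=Y_k$. If $\zeta\le|V|$, then $\zeta=o(\sqrt\rho)$, and the third relation gives $|V|\zeta=o(\rho)$. In this case put $Z_k=(I-ee^T)Y_k$.

In both cases the odd part of $q$ is $o(\rho)$, so $\max_k|Q_k|$ is comparable to $\rho$. By (\ref{Qk}), there is a matrix $\Lambda$ independent of $k$ such that
\begin{equation}\label{reduced}
\sum Z_k=0,\qquad Z_kQ_k=\Lambda+o(\rho^{3/2}),\qquad Q_k=\mathcal L(sI-Z_k^TZ_k)+o(\rho).
\end{equation}

\medskip\noindent\emph{Step 2: near a translating state.} Suppose $s=O(\rho)$. Then $Y_k=O(\sqrt\rho)$, $|V|\to1$ and $\zeta=o(\rho)$. The direction $\xi_k=v_k-V/|V|^2$ has norm $O(\sqrt\rho)$, and $d\Phi(\xi)=\rho^2-2\zeta^2$. So $\rho^2=O(\gamma\sqrt\rho)=o(\rho^2)$, a contradiction. Since $s\geq-C\rho$, we may assume that $s>0$ and $\eta:=\rho/s\to0$.

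\medskip\noindent\emph{Step 3: a lower bound.} Take polar decompositions $Z_k=\sqrt s\,U_k(I+D_k)$, with $U_k^TU_k=I$ and $D_k=O(\eta)$ symmetric. Put $T_k=Q_k/\rho$, $N=\Lambda/(\rho\sqrt s)$ and $S=\sum U_k$. Then (\ref{reduced}) becomes
\[
S=-\sum U_kD_k=O(\eta),\qquad N=U_kT_k+o(\sqrt\eta),\qquad D_k=-\tfrac\eta2\mathcal L^{-1}(T_k)+o(\eta).
\]
In particular $|N|$ and all $|T_k|$ are comparable to $1$. With the Frobenius product,
\begin{equation}\label{lower}
N\cdot S=\tfrac\eta2\sum T_k\cdot\mathcal L^{-1}(T_k)+o(\eta)\geq c\eta .
\end{equation}

\medskip\noindent\emph{Step 4: an integrality argument.} We contradict (\ref{lower}) by showing that $N\cdot S=o(\eta)$. Choose orthonormal bases in which $N=(\sigma_1e_1|\sigma_2e_2)$ with $\sigma_1\ge\sigma_2\ge0$. We may assume that $\sigma_1,\sigma_2$ converge, and then $\lim\sigma_1>0$.

Fix $k$, write $U_k=(\ba|\bb)$, and let $a_i,b_i$ be the components of $\ba,\bb$. The matrix $NU_k^T$ is symmetric up to $o(\sqrt\eta)$. Therefore
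\[
a_i=o(\sqrt\eta),\quad \sigma_2b_i=o(\sqrt\eta)\quad(i\geq3),\qquad \sigma_1a_2-\sigma_2b_1=o(\sqrt\eta).
\]

Suppose $\sigma_2\to0$. Then $a_2\to0$ and $|a_1|\to1$, and $\ba\cdot\bb=0$ gives $b_1=O(|a_2|)+o(\sqrt\eta)$. It follows that $a_2=o(\sqrt\eta)$ and $a_1=\pm1+o(\eta)$. So $S_{11}$ is within $o(\eta)$ of an integer. Since $S=O(\eta)$, that integer is zero. Hence $N\cdot S=\sigma_1S_{11}+\sigma_2S_{22}=o(\eta)$.

Suppose instead that $\lim\sigma_2>0$. Then the top $2\times2$ block of $U_k$ is within $o(\eta)$ of an orthogonal matrix. Let $(\cos\psi_k,\sin\psi_k)$ be the first column of that matrix and $\pm1$ its determinant. We get $(\sigma_1\pm\sigma_2)\sin\psi_k=o(\sqrt\eta)$. Let $C_\pm$ be the sum of $\cos\psi_k$ over the indices with determinant $\pm1$. Then $2C_\pm=S_{11}\pm S_{22}+o(\eta)=O(\eta)$, and
\[
N\cdot S=(\sigma_1+\sigma_2)C_++(\sigma_1-\sigma_2)C_-+o(\eta).
\]
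For each sign, either $\sigma_1\pm\sigma_2\to0$, or $C_\pm$ is within $o(\eta)$ of an integer and is therefore $o(\eta)$. In both cases the corresponding term is $o(\eta)$. This contradicts (\ref{lower}).
\end{proof}

\end{document}
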